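\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathsf T}
\newcommand{\CC}{\mathcal C_X}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\boldsymbol K}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\wt}{\widetilde}
\newcommand{\sca}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Erd\H os--R\'enyi laws on the level sets of a branching random walk]
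{Classification of the Erd\H os--R\'enyi laws of large numbers on the level sets of a branching random walk in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an $\R^d$-valued branching random walk on a supercritical Galton--Watson tree whose boundary carries the metric generated by a second, positive, branching random walk. With no moment assumption, we compute the Hausdorff dimensions of all the level sets of the averages of the walk, and we determine which quantified Erd\H os--R\'enyi laws hold on subsets of full dimension of these sets. Such a law holds on a subset of full dimension if the local averages it prescribes lie in the closed convex hull of the support of the increments, and on no branch otherwise. This removes the integrability assumptions from theorems of Attia and Barral and answers their question about uniqueness: every level admits a continuum of laws, and the list of these laws does not depend on the metric. The number of observed increments may grow at any speed fixed in advance. At interior levels no bound on this speed is needed, whereas for bounded increments and finite mean offspring one is needed at every boundary level.
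\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Let $d\ge1$, $\N=\{1,2,\ldots\}$, and let $(N,(X_i,\phi_i)_{i\ge1})$ be a random vector with values in $(\N\cup\{0\})\times(\R^d\times(0,\infty))^{\N}$ such that $1<\E(N)\le\infty$. Attach an independent copy $(N_u,(X_{ui},\phi_{ui})_{i\ge1})$ of this vector to each finite word $u$ over $\N$. The numbers $N_u$ define a Galton--Watson tree $\TT$, with generations $\TT_n$ and boundary $\partial\TT$. If $t$ is a branch, or a vertex of generation at least $n$, we write $t_{|n}$ for its prefix of length $n$ and set
$$
S_nX(t)=\sum_{k=1}^nX_{t_{|k}},\qquad S_n\phi(t)=\sum_{k=1}^n\phi_{t_{|k}}.
$$
The boundary is endowed with the ultrametric
$$
\mathrm d_\phi(t,t')=\exp\big(-S_{|t\wedge t'|}\phi(t)\big)\qquad(t\ne t'),
$$
where $t\wedge t'$ is the longest common prefix of $t$ and $t'$. The standard metric $\mathrm d_1$ corresponds to $\phi_i\equiv1$. We denote the Hausdorff dimension by $\dim$, with $\dim\emptyset=-\infty$. Throughout, ``with probability 1'' means almost surely on the event $\{\partial\TT\neq\emptyset\}$.

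The law of the model enters our results only through the measure
$$
\xi(B)=\E\Big(\sum_{i=1}^N\mathbf 1_B(X_i,\phi_i)\Big),\qquad B\subset\R^d\times(0,\infty).
$$
Let $\CC$ be the closed convex hull of the support of its first marginal. As in \cite{AB1,AB2}, we normalise the problem by supposing that $\CC$ has non-empty interior; otherwise one works in its affine hull. \emph{No other assumption is made}, except in Theorem~\ref{thm3}(2).

Multifractal analysis measures the size of the level sets
$$
E(X,\alpha)=\Big\{t\in\partial\TT:\ \lim_{n\to\infty}\frac{S_nX(t)}n=\alpha\Big\},\qquad\alpha\in\R^d,
$$
and more generally of the sets $E(X,K)$ of branches along which $K$ is the set of limit points of $S_nX(t)/n$ in $\R^d$. We let $K$ range over the class $\mathscr K$ of non-empty closed sets in which, for every $\varepsilon>0$, any two points are joined by a finite chain with steps at most $\varepsilon$. This class contains all the non-empty closed connected sets. For $q,\alpha\in\R^d$ and $s\ge0$ define
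\begin{gather*}
L(q,s)=\log\E\Big(\sum_{i=1}^Ne^{\sca q{X_i}-s\phi_i}\Big)\in(-\infty,\infty],\\
F(\alpha,s)=\inf_{q\in\R^d}\big(L(q,s)-\sca q\alpha\big).
\end{gather*}
Then set $\wt P_X=L(\cdot,0)$ and
\begin{equation}\label{ID}
I_X=\{\alpha\in\CC:\ F(\alpha,0)\ge0\},\qquad D(\alpha)=\inf\{s\ge0:\ F(\alpha,s)<0\}\in[0,\infty].
\end{equation}
The set $I_X$ is closed and convex, and the restriction $\alpha\in\CC$ is redundant unless $\wt P_X\equiv\infty$. For the standard metric the dimensions are known without any moment assumption.

\medskip\noindent
\textbf{Theorem A (\cite[Theorem 1.1]{AB1}).} \textit{Under $\mathrm d_1$, with probability 1, for all $K\in\mathscr K$, the set $E(X,K)$ is non-empty if and only if $K\subset I_X$, and then $\dim E(X,K)=\inf_{\alpha\in K}F(\alpha,0)$.}
\medskip

On a branch of $E(X,\alpha)$, the averages over short windows may still be far from $\alpha$. For a random walk, the largest of them is given by the Erd\H os--R\'enyi law \cite{ER}, and their whole distribution by the quantified version of this law due to Barral and Loiseau \cite{BL}. We use the formulation of \cite{AB2}. For $t\in\partial\TT$, $n,Q\in\N$ and $\lambda\in\R^d$, put
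$$
A^t_{n,Q}(\lambda)=\frac1Q\sum_{j=0}^{Q-1}\exp\sca\lambda{S_{j+n}X(t)-S_jX(t)}.
$$
Given an increasing sequence of positive integers $\wt k=(k(n))_{n\ge1}$, let
$$
\Lambda^t_{\tilde k,n}=\log A^t_{n,nk(n)},\quad
\kappa_-(\wt k)=\liminf_{n\to\infty}\frac{\log k(n)}n,\quad
\kappa_+(\wt k)=\limsup_{n\to\infty}\frac{\log k(n)}n.
$$
We call \emph{$\alpha$-admissible} any differentiable convex function $\Lambda:\DD\to\R$, defined on an open convex neighbourhood $\DD$ of $0$, such that $\Lambda(0)=0$ and $\nabla\Lambda(0)=\alpha$. Its rate at $\lambda\in\DD$ is
$$
r_\Lambda(\lambda)=\sca\lambda{\nabla\Lambda(\lambda)}-\Lambda(\lambda)\ge0.
$$
A branch $t$ satisfies $\LD(\Lambda,\wt k)$ if the following properties hold for all $\lambda\in\DD$.
\begin{enumerate}
\item[(LD1)] If $r_\Lambda(\lambda)<\kappa_-(\wt k)$, then $n^{-1}\Lambda^t_{\tilde k,n}(\lambda)\to\Lambda(\lambda)$.
\item[(LD2)] If $r_\Lambda(\lambda)>\kappa_+(\wt k)$, there is $\varepsilon>0$ such that, for $n$ large, none of the averages $n^{-1}(S_{j+n}X(t)-S_jX(t))$, $0\le j<nk(n)$, is within distance $\varepsilon$ of $\nabla\Lambda(\lambda)$.
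\item[(LD3)] If $r_\Lambda(\lambda)=\kappa_-(\wt k)=\kappa_+(\wt k)$ and $\theta\mapsto\Lambda(\theta\lambda)$ is strictly convex at $1$, then for all $\theta\ge1$,
$$
n^{-1}\Lambda^t_{\tilde k,n}(\theta\lambda)\to\Lambda(\lambda)+(\theta-1)\sca\lambda{\nabla\Lambda(\lambda)}.
$$
\end{enumerate}
By the G\"artner--Ellis theorem, (LD1) says that a proportion of about $e^{-nr_\Lambda(\lambda)}$ of the windows have an average close to $\nabla\Lambda(\lambda)$. If $\KK$ is a non-empty family of increasing sequences, $E(X,\alpha,\LD(\Lambda,\KK))$ stands for the set of branches of $E(X,\alpha)$ which satisfy $\LD(\Lambda,\wt k)$ for all $\wt k\in\KK$. Attia and Barral proved the following.

\medskip\noindent
\textbf{Theorem B (\cite[Theorems 1.1--1.3]{AB2}).} \textit{Suppose that $\E(N^p)<\infty$ for some $p>1$, that $\E\sum_{i=1}^N(e^{\psi(\|X_i\|)}+e^{\psi(\phi_i)})<\infty$ for some superlinear convex non-decreasing function $\psi:\R_+\to\R_+$, and that the $\E(\phi_i|N,X)$, $i\le N$, are bounded by a constant.}
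\begin{enumerate}
\item \textit{With probability 1, $\dim E(X,K)=\inf_{\alpha\in K}D(\alpha)$ for all compact connected $K\subset I_X$.}
\item \textit{There are explicit $\alpha$-admissible functions $\Lambda_\alpha$, $\alpha\in I_X$, such that for each $\wt k$, with probability 1, $\dim E(X,\alpha,\LD(\Lambda_\alpha,\{\wt k\}))=D(\alpha)$ for all $\alpha\in I_X$.}
\end{enumerate}
\medskip

The corollaries of \cite{AB2} extend (2) to the family of sequences for which $n^{-1}\log k(n)$ has a finite limit. Part (1), and part (2) at interior and critical levels, are obtained there under somewhat weaker conditions, which still include the finiteness of all the exponential moments of $X$ and $\phi$. Some of the levels are also covered when $\wt P_X$ is only finite near $0$ \cite[Section~8]{AB2}. Each $\Lambda_\alpha$ has the form
\begin{equation}\label{gibbs}
\Lambda_\alpha(\lambda)=\log\E\Big(\sum_{i=1}^NW_ie^{\sca\lambda{X_i}}\Big),\qquad W_i\ge0,\quad\E\sum_{i=1}^NW_i=1,
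\end{equation}
with weights which depend on $\alpha$ and on the metric. This leads to three questions.

\smallskip\noindent
\textbf{(Q1)} Are the integrability assumptions needed?

In \cite[Remark 1.4(2)]{AB2}, the extension of Theorem A to $\mathrm d_\phi$ is described as delicate. Erd\H os--R\'enyi laws at the levels created by a first order phase transition are described as out of reach of the available techniques, even under $\mathrm d_1$.

\smallskip\noindent
\textbf{(Q2)} Which functions $\Lambda$ can replace $\Lambda_\alpha$ in Theorem B(2)?

Whether there is more than one is question (Q3) of \cite{AB2}, left open there at every level of positive dimension. Question (Q4) of the same paper asks how such a function depends on the metric.

\smallskip\noindent
\textbf{(Q3)} Can the same branches satisfy the law for all sequences $\wt k$ at once?

\smallskip
Our first result deals with the dimensions.

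\begin{theorem}\label{thm1}
With probability 1, for all $K\in\mathscr K$, the set $E(X,K)$ is non-empty if and only if $K\subset I_X$, and then, under $\mathrm d_\phi$,
$$
\dim E(X,K)=\inf_{\alpha\in K}D(\alpha).
$$
In particular, $\dim E(X,\alpha)=D(\alpha)$ for all $\alpha\in I_X$.
\end{theorem}

In \cite{AB2} the dimension is written as $\inf_q\wt P_{X,\phi,\alpha}(q)$, where $\wt P_{X,\phi,\alpha}(q)$ solves $L(q,s)=\sca q\alpha$ in $s$. Under the assumptions made there this equals $D(\alpha)$, because $L(q,\cdot)$ is decreasing.

Say that a family $\KK$ is \emph{dominated} if there is a sequence $\overline k\in\N^\N$ such that each $\wt k\in\KK$ satisfies $k(n)\le\overline k(n)$ for $n$ large enough. Every countable family is dominated. So is the family of all $\wt k$ with $\kappa_+(\wt k)<\infty$. The next theorem is our main result, and it settles (Q1) and (Q2).

\begin{theorem}\label{thm2}
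With probability 1, the following holds for all $\alpha\in I_X$, all $\alpha$-admissible functions $\Lambda:\DD\to\R$ and all dominated families $\KK$. If
\begin{equation}\label{C}
\nabla\Lambda(\lambda)\in\CC\quad\text{for all }\lambda\in\DD\text{ such that }r_\Lambda(\lambda)<\sup_{\tilde k\in\KK}\kappa_-(\wt k),
\end{equation}
then
$$
\dim E(X,\alpha,\LD(\Lambda,\KK))=\dim E(X,\alpha)=D(\alpha).
$$
If \eqref{C} fails, then $E(X,\alpha,\LD(\Lambda,\KK))=\emptyset$.
\end{theorem}

The gradient of \eqref{gibbs} is the barycentre of a probability measure carried by $\CC$, so $\Lambda_\alpha$ satisfies \eqref{C}. Hence Theorems~\ref{thm1} and~\ref{thm2} contain Theorem B, its variants and its corollaries, with an exceptional event that does not depend on $\wt k$. Condition \eqref{C} does not involve $\phi$, so the list of laws which hold on a subset of full dimension is the same for all the metrics $\mathrm d_\phi$. Uniqueness fails at every level:

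\begin{corollary}\label{cor}
With probability 1, for all $\alpha\in I_X$ and all dominated families $\KK$ containing a sequence with $\kappa_-(\wt k)>0$, there is a continuum of $\alpha$-admissible functions $\Lambda$ for which the sets $E(X,\alpha,\LD(\Lambda,\KK))$ are pairwise disjoint and of dimension $\dim E(X,\alpha)$.
\end{corollary}

Domination is the only restriction left in Theorem~\ref{thm2}, and (Q3) asks whether it can be dropped. This depends on the level. Let $\KK_\infty$ be the family of all increasing sequences.

\begin{theorem}\label{thm3}\
\begin{enumerate}
\item With probability 1, for all $\alpha\in\inte I_X$, the conclusions of Theorem~\ref{thm2} hold for all families $\KK$, and in particular for $\KK_\infty$.
\item Suppose that $\E(N)<\infty$ and that $\CC$ is bounded. With probability 1, for all $\alpha\in\partial I_X$ and all $\alpha$-admissible $\Lambda$ with $E(X,\alpha,\LD(\Lambda,\KK_\infty))\neq\emptyset$:
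\begin{enumerate}
\item if $\alpha\in\inte\CC$, then $\Lambda(\lambda)=\wt P_X(q+\lambda)-\wt P_X(q)$ on $\DD$, where $q$ is defined by $\nabla\wt P_X(q)=\alpha$;
\item if $\alpha\in\partial\CC$, then $\Lambda(\lambda)=\sca\lambda\alpha$ for every $\lambda\in\DD$ orthogonal to a supporting hyperplane of $\CC$ at $\alpha$.
\end{enumerate}
Consequently, for $\KK=\KK_\infty$ the conclusion of Theorem~\ref{thm2} fails at every $\alpha\in\partial I_X$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Some examples.} Take $N=2$ and $\phi_i\equiv1$.

(1) Let the $X_i$ be Cauchy variables. Then $\wt P_X$ is finite only at $0$, $I_X=\CC=\R$ and $D\equiv\log2$. Condition \eqref{C} is void. For instance, each level set has a subset of dimension $\log2$ on which the Gaussian law $\Lambda(\lambda)=\alpha\lambda+\lambda^2/2$ holds for all $\wt k$.

(2) Let the $X_i$ be Bernoulli variables with parameter $1/4$. Then $\CC=[0,1]$ and $I_X=[0,\alpha_c]$ with $\alpha_c<1$. No branch has an asymptotic average in $(\alpha_c,1]$, but such values may be prescribed as local averages. At the level $\alpha_c$, every admissible $\Lambda$ with $0\le\Lambda'\le1$ is realised for any dominated family. For $\KK_\infty$, the only candidate is the logarithmic moment generating function of the Bernoulli law with parameter $\alpha_c$.

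\begin{remark}
(1) The lower bounds in \cite{AB1,AB2} come from inhomogeneous Mandelbrot measures. We use no such measure. We follow large finite sets of vertices, for which Hoeffding's inequality is strong enough to allow a union bound over all possible instructions. This gives sets of branches which shadow a prescribed deterministic path (Proposition~\ref{shadow}), and the rest of the work consists in designing that path.

(2) Several ingredients are borrowed. Truncation and slow concatenation of blocks are standard in this subject \cite{FFW,AB1,AB2}, and so is the covering argument of Section~\ref{upper}. Our construction is a variant of the extraction of regular subtrees from Galton--Watson trees \cite{PD,Da}. The exceptional windows are arranged as in a Toeplitz sequence \cite{JK}. For expansions of real numbers, it is known that the Erd\H os--R\'enyi \emph{maximum} can be given any feasible value above the typical average on a set of full dimension \cite{CDL,Ch}. Theorem~\ref{thm2} shows a flexibility of the same kind for the entire large deviation function, inside each level set of a random tree.

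(3) We do not determine which of the functions allowed by Theorem~\ref{thm3}(2) actually occur for $\KK_\infty$. Nor do we address the question, raised in \cite[Remark 5.1]{AB2}, of whether the Gibbs measures themselves are simultaneously carried by branches obeying their Erd\H os--R\'enyi laws.
\end{remark}

Section~\ref{prelim} collects properties of $F$ and $D$, and Section~\ref{tool} contains the probabilistic construction. Theorem~\ref{thm1} is proved in Section~\ref{pf1}, Theorems~\ref{thm2} and~\ref{thm3}(1) in Section~\ref{pf2}, and Corollary~\ref{cor} and Theorem~\ref{thm3}(2) in Section~\ref{pf3}.

\section{Some properties of the objects defined in the introduction}\label{prelim}

For $M\in\N$, define $\xi_M$ like $\xi$, but counting only the children $i\le\min(N,M)$ such that $\|X_i\|\le M$ and $\phi_i\le M$. These measures are finite, have bounded support, and increase to $\xi$. By independence between generations, for $f\ge0$,
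\begin{equation}\label{m21}
\E\sum_{u\in\TT_n}f\big((X_{u_{|k}},\phi_{u_{|k}})_{k\le n}\big)=\int f\,\mathrm d\xi^{\otimes n}.
\end{equation}
The same identity holds with $\xi_M$ if the sum is restricted to the vertices whose letters and increments obey the above bounds.

\begin{lemma}\label{tilt}
Let $a\in\inte\CC$ and $s\ge0$. Then $F(a,s)>-\infty$. For every real $c<F(a,s)$, there are $M\in\N$, $q\in\R^d$ and $c'>c$ such that
$$
\pi(\mathrm dx,\mathrm d\varphi)=\exp\big(\sca q{x-a}-s\varphi-c'\big)\,\xi_M(\mathrm dx,\mathrm d\varphi)
$$
is a probability measure under which $x$ has mean $a$ and a non-degenerate covariance matrix.
\end{lemma}

\begin{proof}
Let $\mathcal C_M$ be the closed convex hull of the support of the first marginal of $\xi_M$. These convex sets increase and their union is dense in $\CC$, so $a\in\inte\mathcal C_M$ for $M$ large. For such $M$, the smooth function
$$
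f_M(q)=\log\int e^{\sca q{x-a}-s\varphi}\,\mathrm d\xi_M
$$
tends to $\infty$ as $\|q\|\to\infty$. It has a finite minimum, which is at most $F(a,s)$.

If $\min f_M\le c$ for all large $M$, the non-empty compact sets $\{f_M\le c\}$ decrease and have a common point. Monotone convergence then gives $F(a,s)\le c$, which is false. So $c'=\min f_M>c$ for some large $M$, and we take a minimiser $q$. The equation $\nabla f_M(q)=0$ gives the mean. The covariance is non-degenerate because $\mathcal C_M$ has non-empty interior.
\end{proof}

For $\alpha\in I_X$, let $\mathcal S(\alpha)=\{0\}\cup\big(\mathbb Q\cap[0,D(\alpha))\big)$, so that $\sup\mathcal S(\alpha)=D(\alpha)$.

\begin{lemma}\label{approx}
Let $\alpha\in I_X$ and $s\in\mathcal S(\alpha)$. Then $\alpha$ is a limit of points $a\in\inte\CC$ such that $F(a,s)>0$. If $\alpha\in\inte I_X$, then $F(\alpha,s)>0$.
\end{lemma}

\begin{proof}
The function $F(\cdot,s)$ is either identically $\infty$ or concave. Take $M$ so large that $\xi_M$ has mass larger than $1$ and $\mathcal C_M$ has non-empty interior. The barycentre $a_0$ of the first marginal of $\xi_M$ lies in $\inte\CC$, and $F(a_0,0)>0$ by Jensen's inequality.

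Suppose that $s=0$. By concavity, $F(\cdot,0)>0$ on the segment $(\alpha,a_0]$, which lies in $\inte\CC$. If $\alpha\in\inte I_X$, then $\alpha\in(\alpha',a_0]$ for some $\alpha'\in I_X$, so $F(\alpha,0)>0$.

Suppose now that $0<s<D(\alpha)$, so that $F(\alpha,s)\ge0$. We claim that $F(\alpha,s)>0$. Otherwise, $L(q,s)<\infty$ for some $q$. By dominated convergence $L(q,s')\to-\infty$ as $s'\to\infty$, so $F(\alpha,s')<0$ for some $s'>s$. Since $L$ is jointly convex and $F(\alpha,s)=0$, it follows that $F(\alpha,\cdot)<0$ on $(s,s']$. This contradicts $s<D(\alpha)$. Finally, $F(a_0,s)>-\infty$ by Lemma~\ref{tilt}, so concavity gives $F(\cdot,s)>0$ at the points of $(\alpha,a_0]$ close to $\alpha$.
\end{proof}

\section{Sets of branches following a prescribed path, and simultaneous lower bounds for their Hausdorff dimensions}\label{tool}

In this section $s\ge0$ is a rational number. Section~\ref{moves} defines elementary instructions and shows that enough vertices obey them on average. Section~\ref{routes} shows that almost surely all suitable sequences of instructions can be carried out. Section~\ref{itin} restates this in the form used later.

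\subsection{Moves and regimes}\label{moves}
A \emph{move} is a tuple $\mathsf m=(\ell,R,\Phi,z,z')\in\N^3\times\Z^d\times\Z^d$. A vertex $w\in\TT_\ell\cap\{1,\ldots,R\}^\ell$ \emph{performs $\mathsf m$ from the position $x\in\R^d$} if
\begin{equation}\label{perform}
\begin{gathered}
\max_{i\le\ell}\|X_{w_{|i}}\|\le R,\qquad S_\ell\phi(w)\le\Phi,\\
\|x+S_\ell X(w)-z'\|\le\max(\|x-z\|-1,R).
\end{gathered}
\end{equation}
Thus the target goes from $z$ to $z'$, and the distance to the target decreases unless it ends up at most $R$. The \emph{intensity} $\iota(\mathsf m)$ is the infimum over $x$ of the expected number of such vertices. We use the same terminology in the subtree rooted at any vertex.

\begin{definition}
A \emph{regime} $g$ consists of a \emph{centre} $a\in\R^d$, a \emph{gain} $c\in\R\setminus\{0\}$, a number $\delta\in(0,1]$, and positive integers $\ell_0$, $R$ and $(\Phi_\ell)_{\ell_0\le\ell<2\ell_0}$, such that
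\begin{equation}\label{regime}
\iota(\ell,R,\Phi_\ell,z,z')\ge4\lceil e^{s\Phi_\ell}\rceil e^{c\ell}
\end{equation}
whenever $\ell_0\le\ell<2\ell_0$ and $\|z'-z-\ell a\|\le\delta\ell+\sqrt d$. We write $a(g)$, $c(g)$, etc.\ for these parameters. The \emph{size} of $g$ is
$$
|g|=\max\Big\{2\ell_0(R+\|a\|+|c|+1)+\sqrt d,\ \max_\ell\Phi_\ell,\ \delta^{-1},\ |c|^{-1}\Big\}.
$$
\end{definition}

\begin{lemma}\label{exist}
For every $a\in\inte\CC$ and every non-zero real $c<F(a,s)$, there is a regime with centre $a$ and gain $c$.
\end{lemma}

\begin{proof}
Take $M,q,c',\pi$ from Lemma~\ref{tilt}. Let $\bar\varphi$ be the mean of $\varphi$ under $\pi$, and $\Phi_\ell=\lceil\ell\bar\varphi+\ell^{2/3}\rceil$. For a unit vector $\tau$, let $G_\ell(\tau)$ be the set of $(x_i,\varphi_i)_{i\le\ell}$ such that
$$
\Big\|\sum_{i\le\ell}(x_i-a)-\sqrt\ell\,\tau\Big\|\le\frac{\sqrt\ell}4,\qquad\Big|\sum_{i\le\ell}\varphi_i-\ell\bar\varphi\Big|\le\ell^{2/3}.
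$$
Apply the central limit theorem to the balls of radius $1/8$ centred on a finite $1/8$-net of the unit sphere, and Chebyshev's inequality to $\sum\varphi_i$. This gives $p_0>0$ such that $\pi^{\otimes\ell}(G_\ell(\tau))\ge p_0$ for all $\tau$ and all large $\ell$. Hence there is $\ell_0\ge64d$ such that, for all $\ell\ge\ell_0$ and all $\tau$,
\begin{equation}\label{mass}
\xi_M^{\otimes\ell}(G_\ell(\tau))\ge p_0\exp\big(c'\ell+s\Phi_\ell-O(\ell^{2/3})\big)\ge8e^{s\Phi_\ell+c\ell}.
\end{equation}
Take $\delta=1/(8\sqrt{2\ell_0})$ and an integer $R\ge\max(M,2\sqrt{\ell_0})$.

Let $\ell,z,z'$ be as in the definition, so that $\|z'-z-\ell a\|\le\sqrt\ell/4$. Given $x$, put $f=x+\ell a-z'$ and choose $\tau$ with $f=-\|f\|\tau$. We have $\|f\|\le\|x-z\|+\sqrt\ell/4$. If the increments along $w$ belong to $G_\ell(\tau)$, then $S_\ell\phi(w)\le\Phi_\ell$ and
$$
\|x+S_\ell X(w)-z'\|\le\big|\|f\|-\sqrt\ell\big|+\frac{\sqrt\ell}4\le\max\Big(\|x-z\|-\frac{\sqrt\ell}2,\frac{5\sqrt\ell}4\Big).
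$$
The right-hand side is at most $\max(\|x-z\|-1,R)$. So \eqref{regime} follows from \eqref{mass} and the truncated form of \eqref{m21}.
\end{proof}

\subsection{Simultaneous construction along all feasible routes}\label{routes}
A \emph{route} is a sequence of moves $\mathsf m_k=(\ell_k,R_k,\Phi_k,z_{k-1},z_k)$, $k\ge1$, with $z_0=0$. We set $n_0=0$, $n_k=\ell_1+\cdots+\ell_k$, $\iota_k=\iota(\mathsf m_k)$ and $b_k=\lceil e^{s\Phi_k}\rceil$. For $A\in\N$, the route is \emph{$A$-feasible} if for all $k\ge1$,
\begin{gather}
\max\big(\ell_k,R_k,\Phi_k,\|z_k-z_{k-1}\|,-\log\iota_k\big)\le A\log(k+1),\label{R1}\\
\sum_{i=1}^k\log\frac{\iota_i}{4b_i}\ge\sqrt k-A.\label{R2}
\end{gather}
Given $n_*\ge0$, the \emph{position} of a vertex $u\in\TT_{n_*+n}$ is $S_{n_*+n}X(u)-S_{n_*}X(u)$. A branch $t$ \emph{follows the route after generation $n_*$} if, for every $k$, the word leading from $t_{|n_*+n_{k-1}}$ to $t_{|n_*+n_k}$ performs $\mathsf m_k$ from the position of $t_{|n_*+n_{k-1}}$.

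\begin{proposition}\label{route}
With probability 1, for all rational $s\ge0$ and all $A\in\N$, there is an integer $n_*$ such that, for every $A$-feasible route, the set of branches following it after generation $n_*$ is non-empty and has dimension at least $s$.
\end{proposition}

\begin{proof}
By countability we may fix $s$ and $A$. The constants $C,c_1>0$ below depend only on $s$, $A$ and $d$.

\emph{Construction.} Fix integers $n_*\ge0$ and $r_0\ge e^A$, and work conditionally on the first $n_*$ generations, on the event $\{\#\TT_{n_*}\ge r_0\}$. Let $\Gamma_\emptyset$ consist of the first $r_0$ vertices of $\TT_{n_*}$ in lexicographic order. Given an $A$-feasible route, put $r_k=r_0\prod_{i\le k}\iota_i/(4b_i)$. By \eqref{R2}, $r_k\ge r_0e^{\sqrt k-A}\ge1$. We try to build pairwise disjoint sets
$$
\Gamma_{\omega_1\cdots\omega_k}\subset\TT_{n_*+n_k}\qquad(1\le\omega_i\le b_i),
$$
each of cardinality $\lceil r_k\rceil$.

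Suppose that $\Gamma=\Gamma_{\omega_1\cdots\omega_{k-1}}$ has been built. Call \emph{successors} of $\Gamma$ the vertices $uw$ such that $u\in\Gamma$ and $w$ performs $\mathsf m_k$ from the position of $u$. We say that $\Gamma$ \emph{fails} if it has fewer than $\iota_k\lceil r_{k-1}\rceil/2$ successors. If it does not fail, it has at least $2b_kr_k\ge b_k\lceil r_k\rceil$ successors. We then cut the first $b_k\lceil r_k\rceil$ of them, in lexicographic order, into $b_k$ groups of equal size. These groups are the sets $\Gamma_{\omega_1\cdots\omega_{k-1}\omega_k}$.

\emph{Probability of a failure.} Fix $\mathsf m_1,\ldots,\mathsf m_k$ and $\omega_1,\ldots,\omega_{k-1}$. The set $\Gamma$, if it has been built, is determined by the first $n_*+n_{k-1}$ generations, and so are the positions of its elements. Given these generations, the number of successors is a sum of $\lceil r_{k-1}\rceil$ independent variables with values in $[0,R_k^{\ell_k}]$, each with mean at least $\iota_k$. By Hoeffding's inequality \cite{Ho} and \eqref{R1}, the probability that $\Gamma$ is built and fails is at most
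\begin{align*}
\exp\Big(-\frac{\iota_k^2\,r_{k-1}}{2R_k^{2\ell_k}}\Big)
&\le\exp\big(-r_0e^{\sqrt{k-1}-A-C\log^2(k+1)}\big)\\
&\le\exp\big(-c_1r_0e^{\sqrt k/2}\big).
\end{align*}
By \eqref{R1}, there are at most $e^{Ck\log(k+1)}$ choices for $\mathsf m_1,\ldots,\mathsf m_k$ and $\omega_1,\ldots,\omega_{k-1}$. So the probability that a failure occurs for some $A$-feasible route is at most
$$
\varepsilon(r_0)=\sum_{k\ge1}\exp\big(Ck\log(k+1)-c_1r_0e^{\sqrt k/2}\big).
$$
This bound does not depend on $n_*$, and it tends to $0$ as $r_0\to\infty$. Recall that $\#\TT_n\to\infty$ almost surely on non-extinction. Letting $n_*\to\infty$ and then $r_0\to\infty$, we see that with probability 1 there is a pair $(n_*,r_0)$ for which $\Gamma_\emptyset$ exists and no failure occurs. Fix such a pair, and an $A$-feasible route.

\emph{Dimension.} Let $Y=\prod_{k\ge1}\{1,\ldots,b_k\}$. Let $E$ be the set of branches $t$ for which there is $\omega\in Y$ such that $t_{|n_*+n_k}\in\Gamma_{\omega_1\cdots\omega_k}$ for all $k$. These branches follow the route. The point $\omega=\Pi(t)$ is unique by disjointness, and $\Pi:E\to Y$ is onto by K\"onig's lemma. In particular $E\ne\emptyset$, which settles the case $s=0$.

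Let $s>0$. Give $Y$ the metric $\mathrm d_Y(\omega,\omega')=e^{-(\Phi_1+\cdots+\Phi_k)}$, where $k$ is the first index with $\omega_k\ne\omega'_k$. If $\Pi(t)$ and $\Pi(t')$ first differ at $k$, then $|t\wedge t'|<n_*+n_k$, so \eqref{perform} gives
$$
\mathrm d_\phi(t,t')\ge\Big(\min_{u\in\Gamma_\emptyset}e^{-S_{n_*}\phi(u)}\Big)\,\mathrm d_Y(\Pi(t),\Pi(t')).
$$
Thus $\Pi$ is Lipschitz, and $\dim E\ge\dim Y$.

The uniform product measure on $Y$ has no atom, since $b_k\ge2$. A set $U\subset Y$ of diameter $e^{-(\Phi_1+\cdots+\Phi_k)}$ lies in a cylinder of generation $k-1$, so its measure is at most $e^{s\Phi_k}(\diam U)^s$. As $\Phi_k\le A\log(k+1)$ and $\diam U\le e^{-k}$, this is $O((\diam U)^{s-\varepsilon})$ for each $\varepsilon>0$. The mass distribution principle gives $\dim Y\ge s$.
\end{proof}

\subsection{Shadowing of itineraries}\label{itin}
An \emph{itinerary} consists of a sequence $(y_n)_{n\ge0}$ in $\R^d$ with $y_0=0$, a partition of $\N$ into finite intervals called \emph{legs}, and a regime for each leg. Writing $g[n]$ for the regime of the leg containing $n$, we require that:
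\begin{enumerate}
\item[(I1)] each leg with regime $g$ has length at least $\ell_0(g)$, and on this leg $\|y_n-y_{n-1}-a(g)\|\le\delta(g)$;
\item[(I2)] $|g[n]|=O(\log(n+1))$;
\item[(I3)] $\sum_{i=1}^nc(g[i])\ge\sqrt n-O(1)$.
\end{enumerate}
Cut each leg with regime $g$ into \emph{blocks} with lengths in $[\ell_0(g),2\ell_0(g))$. Denote the successive blocks by $(n_{k-1},n_k]$, and define
\begin{equation}\label{eta}
\eta_0=0,\qquad\eta_k=\max\big(\eta_{k-1}-1,\,|g[n_k]|\big).
\end{equation}

\begin{proposition}\label{shadow}
With probability 1, for all rational $s\ge0$ and all itineraries, there are an integer $n_*$ and a non-empty set $E\subset\partial\TT$ with $\dim E\ge s$ such that, for all $t\in E$, the errors
$$
\Delta_n=S_{n_*+n}X(t)-S_{n_*}X(t)-y_n
$$
satisfy
\begin{equation}\label{error}
\|\Delta_n\|\le\eta_{k-1}+|g[n_k]|\qquad(n_{k-1}<n\le n_k).
\end{equation}
In particular, $\|\Delta_n\|=O(\log(n+1))$.
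\end{proposition}

\begin{proof}
Let $z_k$ be a point of $\Z^d$ nearest to $y_{n_k}$, and $\ell_k=n_k-n_{k-1}$. Let $\mathsf m_k$ be the move from $z_{k-1}$ to $z_k$ with length $\ell_k$ and with the parameters $R$ and $\Phi_{\ell_k}$ of $g[n_k]$. By (I1), inequality \eqref{regime} applies to $\mathsf m_k$. Hence the left-hand side of \eqref{R1} is at most $|g[n_k]|=O(\log(n_k+1))$. In particular $n_k=O(k\log(n_k+1))$, so $\log(n_k+1)=O(\log(k+1))$, and \eqref{R1} holds for $A$ large. Condition \eqref{R2} follows from \eqref{regime}, (I3) and $n_k\ge k$.

Apply Proposition~\ref{route}. By \eqref{perform} and induction, the position of $t_{|n_*+n_k}$ is within $\eta_k$ of $z_k$. Within the $k$-th block, the increments of the walk have norm at most $R$ and those of $y$ have norm at most $\|a\|+1$. Together with $\|z_{k-1}-y_{n_{k-1}}\|\le\sqrt d$, this gives \eqref{error}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{pf1}

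\subsection{Upper bounds for the Hausdorff dimensions}\label{upper}
Let $\widehat E(X,\alpha)$ be the set of branches along which $\alpha$ is a limit point of $S_nX(t)/n$. Since $E(X,K)\subset\widehat E(X,\alpha)$ for all $\alpha\in K$, the next proposition gives the upper bound and the emptiness statement.

\begin{proposition}\label{ub}
With probability 1, $\widehat E(X,\alpha)=\emptyset$ for all $\alpha\notin I_X$, and $\dim\widehat E(X,\alpha)\le D(\alpha)$ for all $\alpha\in I_X$.
\end{proposition}

\begin{proof}
Almost surely all the increments of the walk lie in $\CC$, which disposes of the case $\alpha\notin\CC$.

Fix a rational $s\ge0$. The set $\{F(\cdot,s)<0\}$ is the union of the open sets $\{\alpha:\sca q\alpha>L(q,s)\}$, hence of countably many of them. By \eqref{m21}, Markov's inequality and the Borel--Cantelli lemma, almost surely, for each of the corresponding $q$ and for $n$ large,
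$$
\sum_{u\in\TT_n}e^{\sca q{S_nX(u)}-sS_n\phi(u)}\le n^2e^{nL(q,s)}.
$$
Let $F(\alpha,s)<0$. Choose such a $q$, and $\varepsilon>0$, with $\sca q\alpha>L(q,s)+\varepsilon$. Each branch of $\widehat E(X,\alpha)$ meets infinitely many of the sets
$$
U_n=\big\{u\in\TT_n:\ \sca q{S_nX(u)}\ge n(L(q,s)+\varepsilon)\big\},
$$
and $\sum_{u\in U_n}e^{-sS_n\phi(u)}\le n^2e^{-n\varepsilon}$ for $n$ large.

If $s=0$, then $U_n$ is eventually empty, so $\widehat E(X,\alpha)=\emptyset$. If $s>0$, note that the branches through $u\in\TT_n$ form a set of diameter at most $e^{-S_n\phi(u)}$. So $\widehat E(X,\alpha)$ has zero $s$-dimensional Hausdorff measure. Since $F(\alpha,\cdot)$ is non-increasing, this applies to all rational $s>D(\alpha)$.
\end{proof}

\subsection{Lower bounds for the Hausdorff dimensions}
We work on the event of Proposition~\ref{shadow}. Let $K\in\mathscr K$ with $K\subset I_X$, and let $s\in\bigcap_{\alpha\in K}\mathcal S(\alpha)$. It is enough to show that $E(X,K)$ is non-empty and has dimension at least $s$.

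Take a dense sequence in $K$ and, for $i=1,2,\ldots$, travel through its first $i$ terms along a chain in $K$ with steps at most $1/i$. This produces a sequence $(\alpha_p)_{p\ge1}$ in $K$ whose set of limit points is $K$, with $\|\alpha_{p+1}-\alpha_p\|\to0$. By Lemmas~\ref{approx} and~\ref{exist}, there are regimes $g_p$ with positive gains and with centres $a_p$ such that $\|a_p-\alpha_p\|\le1/p$.

Set $T_0=0$. On the leg $(T_{p-1},T_p]$, use $g_p$ and let $y_n-y_{n-1}=a_p$. Choose $T_p$ inductively so large that
$$
T_p-T_{p-1}\ge\ell_0(g_p),\qquad\log T_p\ge|g_{p+1}|,\qquad\|y_{T_p}/T_p-a_p\|\le1/p.
$$
Then (I1) and (I2) hold. So does (I3), because $c(g[n])\ge|g[n]|^{-1}$.

For $T_p\le n\le T_{p+1}$, the point $y_n/n$ lies on the segment joining $y_{T_p}/T_p$ to $a_{p+1}$, hence within $o(1)$ of $\alpha_p$. So $K$ is the set of limit points of $y_n/n$. The set given by Proposition~\ref{shadow} is therefore contained in $E(X,K)$. \qed

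\section{Proofs of Theorems~\ref{thm2} and~\ref{thm3}(1)}\label{pf2}

Both results follow from the next proposition, in which $J$ need not be convex.

\begin{proposition}\label{main}
With probability 1, the following holds. Let $\alpha\in I_X$ and $s\in\mathcal S(\alpha)$. Let $J:\R^d\to[0,\infty]$ satisfy $J(\alpha)=0$ and $J=\infty$ outside $\CC$. Let $\overline Q$ be any function from $\N$ to $\N$; if $\alpha\in\inte I_X$, we also allow $\overline Q\equiv\infty$.

Then there is a non-empty set $E\subset E(X,\alpha)$ with $\dim E\ge s$ such that, for all $t\in E$, all $\lambda\in\R^d$ and all sequences of integers with $n\le Q_n\le\overline Q(n)$ for $n$ large,
\begin{equation}\label{U}
\limsup_{n\to\infty}\frac1n\log A^t_{n,Q_n}(\lambda)\le\Lambda_J(\lambda):=\sup_{\beta\in\R^d}\big(\sca\lambda\beta-J(\beta)\big),
\end{equation}
and, for every $\beta$ such that $J(\beta)<\liminf_{n\to\infty}n^{-1}\log Q_n$,
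\begin{equation}\label{Lo}
\liminf_{n\to\infty}\frac1n\log A^t_{n,Q_n}(\lambda)\ge\sca\lambda\beta-J(\beta).
\end{equation}
\end{proposition}

We first deduce the theorems. Note that if $t\in E(X,\alpha)$ and $Q_n\ge n$, then
$$
\frac1{Q_n}\sum_{j<Q_n}(S_{j+n}X-S_jX)(t)=\frac1{Q_n}\sum_{i<n}(S_{Q_n+i}X-S_iX)(t)=n\alpha+o(n).
$$
So Jensen's inequality gives
\begin{equation}\label{jensen}
\liminf_{n\to\infty}\frac1n\log A^t_{n,Q_n}(\lambda)\ge\sca\lambda\alpha.
\end{equation}

\begin{proof}[Proofs of Theorems~\ref{thm2} and~\ref{thm3}(1)]
Write $r=r_\Lambda$. This function is continuous, because a differentiable convex function on an open set is $C^1$.

\emph{Necessity of \eqref{C}.} Suppose that $t$ satisfies $\LD(\Lambda,\wt k)$ and that $r(\lambda)<\kappa_-(\wt k)$. By (LD1), the smooth convex functions $n^{-1}\Lambda^t_{\tilde k,n}$ converge to $\Lambda$ on a ball around $\lambda$. So their gradients at $\lambda$ converge to $\nabla\Lambda(\lambda)$ \cite[Theorem 25.7]{Ro}. These gradients are convex combinations of increments of the walk. Hence $\nabla\Lambda(\lambda)\in\CC$.

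\emph{Sufficiency of \eqref{C}.} Define
$$
J(\beta)=\sup_{\lambda\in\DD}\big(\sca\lambda\beta-\Lambda(\lambda)\big)\quad(\beta\in\CC),\qquad J=\infty\text{ elsewhere}.
$$
Then $J\ge0$, $J(\alpha)=0$ and $\Lambda_J\le\Lambda$ on $\DD$. Moreover $J(\nabla\Lambda(\lambda))=r(\lambda)$ whenever $\nabla\Lambda(\lambda)\in\CC$. Take $\overline Q(n)=n\overline k(n)$ if $\KK$ is dominated by $\overline k$, and $\overline Q\equiv\infty$ in the setting of Theorem~\ref{thm3}(1). Let $s\in\mathcal S(\alpha)$, and let $E$ be given by Proposition~\ref{main}. By Proposition~\ref{ub}, it suffices to check that each $t\in E$ satisfies $\LD(\Lambda,\wt k)$ for each $\wt k\in\KK$. Put $Q_n=nk(n)$ and fix $\lambda\in\DD$.

(LD1) follows from \eqref{U}, and from \eqref{Lo} with $\beta=\nabla\Lambda(\lambda)$, which lies in $\CC$ by \eqref{C}.

For (LD2), suppose that for infinitely many $n$ one of the $Q_n$ averages is within $\varepsilon$ of $\nabla\Lambda(\lambda)$. Keeping only this term in $A^t_{n,Q_n}(\lambda)$ and using \eqref{U}, we get
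$$
\sca\lambda{\nabla\Lambda(\lambda)}-\varepsilon\|\lambda\|-\kappa_+(\wt k)\le\Lambda(\lambda).
$$
This is impossible if $r(\lambda)>\kappa_+(\wt k)$ and $\varepsilon$ is small.

For (LD3), suppose that $n^{-1}\log Q_n\to r(\lambda)$, and let $\theta\ge1$. Put $f(x)=\Lambda(x\lambda)$ for $x\in[0,1]$. The required limit is $\theta f'(1)-r(\lambda)$. The upper bound follows from \eqref{U} and the inequality
$$
A^t_{n,Q}(\theta\lambda)\le Q^{\theta-1}A^t_{n,Q}(\lambda)^\theta.
$$
For the lower bound, note that $r(x\lambda)=xf'(x)-f(x)$. By convexity,
$$
r(x'\lambda)-r(x\lambda)\ge x\big(f'(x')-f'(x)\big)\ge0\qquad(0\le x\le x'\le1).
$$
Let $x_0$ be the least $x\in[0,1]$ with $r(x\lambda)=r(\lambda)$. The last inequality and the continuity of $f'$ give $f'(x_0)=f'(1)$. If $x_0=0$, then $r(\lambda)=0$ and $f'(1)=\sca\lambda\alpha$, so \eqref{jensen} concludes. If $x_0>0$, then for $x<x_0$ we have $r(x\lambda)<\kappa_-(\wt k)$, so $\beta=\nabla\Lambda(x\lambda)\in\CC$ by \eqref{C}. Applying \eqref{Lo} at $\theta\lambda$ with this $\beta$ gives the lower bound $\theta f'(x)-r(x\lambda)$. It remains to let $x\uparrow x_0$.
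\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
We work on the event of Proposition~\ref{shadow}; what follows is deterministic. The itinerary will have slope close to $\alpha$, except during rare runs. A run with slope $\beta$ and length $n$ will occur with frequency about $e^{-nJ(\beta)}$. Each run is preceded by a stretch which stores enough vertices to survive it, and followed by a slow return which cancels its effect on the sum.

\smallskip\noindent\emph{Step 1: slots.}
Let $\val(h)$ be the exponent of $2$ in the integer $h\ge1$, and let $w(v)=3(v+1)^3$. Cut $\N$ into consecutive intervals called \emph{slots}, the $h$-th of which has \emph{order} $\val(h)$ and length $w(\val(h))$. At most $h2^{-v}$ of the first $h$ slots have order $v$. So the $h$-th slot ends at a time in $[h,C_0h]$, where $C_0=\sum_{v\ge0}w(v)2^{-v}$.

Let $v(n)$ be the order of the slot containing $n$, with $v(0)=0$. For $n,Q\ge1$ and $v\ge0$, we have $v(n)\le\log_2n$ and
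\begin{equation}\label{count}
\#\{0\le j\le2Q:\ v(j)=v\}\le2Q\,w(v)2^{-v}.
\end{equation}

\smallskip\noindent\emph{Step 2: slopes and lengths of the runs.}
Choose a sequence $(\beta_m,\rho_m)_{m\ge1}$ which is dense in the set $\{(\beta,\rho):J(\beta)<\rho<\infty\}\subset\CC\times(0,\infty)$. For $m,i\ge1$, Lemmas~\ref{tilt} and~\ref{exist} provide a regime $g_{m,i}$ whose centre is within $1/i$ of $\beta_m$. Its gain may be negative.

Let $i(v)$ be the largest $i\le v$ such that
$$
\max\big(|g_{m,i'}|,\rho_m,\rho_m^{-1}\big)\le v^{1/4}\qquad\text{for all }m,i'\le i.
$$
It is defined for all $v$ at least equal to some $V_0\ge16$, and it is non-decreasing and tends to $\infty$. For $v\ge V_0$ put
$$
m(v)=\min(1+\val(v),i(v)),\quad\widehat g_v=g_{m(v),i(v)},\quad\theta_v=\Big\lfloor\frac{(v-\sqrt v)\log2}{\rho_{m(v)}}\Big\rfloor,
$$
and let $\widehat\beta_v$ be the centre of $\widehat g_v$. Then
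\begin{equation}\label{run}
|\widehat g_v|\le v^{1/4}\le\theta_v\le v^{5/4},\qquad\|\widehat\beta_v-\beta_{m(v)}\|\le1/i(v).
\end{equation}

\smallskip\noindent\emph{Step 3: stages.}
By Lemmas~\ref{approx} and~\ref{exist}, there are regimes $g_p$, $p\ge1$, with positive gains and with centres $a_p\to\alpha$. Put
$$
\sigma_p=\max_{p'\le p}|g_{p'}|,\qquad V_p=\max(V_0,\sigma_p^4).
$$
If $\overline Q\equiv\infty$, then $\alpha\in\inte I_X$, and Lemma~\ref{approx} allows us to take $a_1=\alpha$. In this case the whole of $\N$ forms a single \emph{stage}, with index $p=1$. Otherwise, the $p$-th stage is $(T_{p-1},T_p]$. Here $T_0=0$, and $T_p>T_{p-1}$ is the end of a slot of order at least $V_p$, chosen so large that
$$
\log T_p\ge\sigma_{p+1}\qquad\text{and}\qquad T_p\ge\overline Q(n)+n\quad\text{for all }n\le V_{p+1}^2.
$$
Let $p(j)$ be the index of the stage containing $j$, with $p(0)=1$. In both cases, $a_{p(j)}\to\alpha$, $\sigma_{p(j)}=O(\log j)$ as $j\to\infty$, and
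\begin{equation}\label{slow}
\sigma_{p(j)}\le V_{p(j)}\le\max(V_1,\sqrt n)\qquad\text{whenever }j\le\overline Q(n)+n.
\end{equation}

\smallskip\noindent\emph{Step 4: the itinerary.}
A slot of order $v$ in the stage $p$ is \emph{active} if $v\ge V_p$; in that case $\sigma_p\le v^{1/4}$. Cut each active slot into three consecutive parts: an \emph{approach} of length $(v+1)^3$, a \emph{run} of length $\theta_v$, and a \emph{return} made of the remaining times, of which there are at least $(v+1)^3$.

Define $(u_n)_{n\ge0}$ as follows. It vanishes outside the runs and returns. It has increments $\widehat\beta_v-a_p$ along a run, and it goes back linearly to $0$ along the following return. In an active slot, \eqref{run} gives
\begin{equation}\label{tent}
\|u_n\|\le2v^{3/2}\le v^2,\qquad\|u_n-u_{n-1}\|\le1/v\ \text{ on the return}.
\end{equation}
Set
$$
y_n=\sum_{j=1}^na_{p(j)}+u_n.
$$
The legs are of two kinds: the runs, with the regimes $\widehat g_v$, and the maximal subintervals of a stage $p$ which meet no run, with the regime $g_p$.

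Each stage contains an active slot, so each leg of the second kind contains an approach or a return. Thus (I1) follows from \eqref{run}, \eqref{tent} and $1/v\le1/\sigma_p\le\delta(g_p)$. Condition (I2) follows from Step~3 and $v(n)\le\log_2n$.

For (I3), the gains along an approach add up to at least $v^3/\sigma_p\ge v^{11/4}$. Along the following run their absolute values add up to at most $v^{3/2}$, which is less than half as much. Moreover, at least half of the times $j\le n$ lie outside the runs. Hence
$$
\sum_{j\le n}c(g[j])\ge\frac n{4\sigma_{p(n)}}\ge\sqrt n-O(1).
$$

Let $n_*$ and $E$ be given by Proposition~\ref{shadow}. Fix $t\in E$, and write
$$
Z_n=S_{n_*+n}X(t)-S_{n_*}X(t)=y_n+\Delta_n.
$$
Since $\|u_n\|\le v(n)^2=O(\log^2n)$, we have $t\in E(X,\alpha)$. We claim that
\begin{equation}\label{local}
\|\Delta_n\|\le2\max\big(\sigma_{p(n)},v(n)^{1/4}\big).
\end{equation}
Indeed, by \eqref{eta}, the bound $\eta_k\le\sigma_{p(n_k)}$ persists as long as no run is met. During a run in a slot of order $v$, and during the following return, $\eta_k\le v^{1/4}$. The return begins with at least $v$ complete blocks, since these have length at most $\sigma_p\le v^{1/4}$. After them, $\eta_k\le\sigma_p$ again. So \eqref{local} follows from \eqref{error}.

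\smallskip\noindent\emph{Step 5: sums over windows.}
Let $0\le j\le\overline Q(n)$ and $v_*=\max(v(j),v(j+n))$. We show that
\begin{equation}\label{window}
\|Z_{j+n}-Z_j-n\alpha-\theta(\beta_m-\alpha)\|\le4v_*^{1/4}+o(n),
\end{equation}
where $o(n)$ is uniform in $j$, for some $m$ and $\theta$ such that
\begin{equation}\label{cost}
0\le\theta\le n,\qquad\theta\rho_m\le(v_*-\sqrt{v_*})\log2.
\end{equation}

By \eqref{local} and \eqref{slow}, $\|\Delta_{j+n}-\Delta_j\|\le4v_*^{1/4}+O(\sqrt n)$. Since $a_{p(i)}\to\alpha$,
\begin{equation}\label{drift}
\sup_{j\ge0}\sum_{j<i\le j+n}\|a_{p(i)}-\alpha\|=o(n).
\end{equation}
It remains to estimate $u_{j+n}-u_j$. A slot contained in the window $(j,j+n]$ contributes $0$. So only the slots containing $j$ and $j+n$ matter. By \eqref{tent}, the return of such a slot, of order $v$, contributes at most $\min(v^2,n/v)\le n^{2/3}$ in norm. Suppose that these two slots are distinct and that the window meets the run of the first one. Then the window contains the whole return of that slot, so $v^3\le n$, and this run contributes at most $v^2\le n^{2/3}$.

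Thus at most one run remains. If there is none, take $\theta=0$. Otherwise, it contributes $\theta(\widehat\beta_v-a_p)$, where $v\le v_*$ and $\theta\le\min(n,\theta_v)$ is the length of its intersection with the window. Take $m=m(v)$. Then \eqref{cost} holds, because $v-\sqrt v$ is non-decreasing on the integers. Finally, replacing $\widehat\beta_v-a_p$ by $\beta_m-\alpha$ costs $o(n)$, by \eqref{drift}, \eqref{run} and the estimate
$$
\sup_{v\ge V_0}\frac{\min(n,\theta_v)}{i(v)}=o(n),
$$
which holds because $i(v)\to\infty$. This proves \eqref{window}.

\smallskip\noindent\emph{Step 6: the upper bound.}
Put $B_{n,Q}(\lambda)=Q^{-1}\sum_{j<Q}\exp\sca\lambda{Z_{j+n}-Z_j}$. We may suppose that $\Lambda_J(\lambda)<\infty$. We have $\sca\lambda\alpha\le\Lambda_J(\lambda)$ and $\sca\lambda{\beta_m}\le\Lambda_J(\lambda)+\rho_m$. So \eqref{window} and \eqref{cost} give
$$
\sca\lambda{Z_{j+n}-Z_j}\le n\Lambda_J(\lambda)+(v_*-\sqrt{v_*})\log2+4\|\lambda\|v_*^{1/4}+o(n).
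$$
If $n\le Q\le\overline Q(n)$, then by \eqref{count} at most $4Qw(v)2^{-v}$ of the indices $j<Q$ have $v_*=v$. Therefore
$$
B_{n,Q}(\lambda)\le e^{n\Lambda_J(\lambda)+o(n)}\sum_{v\ge0}4w(v)\,2^{-\sqrt v}e^{4\|\lambda\|v^{1/4}}.
$$
The series converges, and the bound is uniform in $Q$. Apart from its first $n_*$ terms, the sum defining $A^t_{n,Q}(\lambda)$ is part of the sum defining $B_{n,Q}(\lambda)$. Each of these first terms equals $e^{n\sca\lambda\alpha+o(n)}$, since $t\in E(X,\alpha)$. This proves \eqref{U}.

\smallskip\noindent\emph{Step 7: the lower bound.}
Fix $m$ such that $\rho_m<\liminf_{n\to\infty}n^{-1}\log Q_n$. Let $v$ be the least integer such that $\val(v)=m-1$ and $(v-\sqrt v)\log2\ge n\rho_m$. Then $v\log2=n\rho_m+O(\sqrt n)$. For $n$ large, we have $m(v)=m$, $\theta_v\ge n$ and $v\ge\max(V_1,\sqrt n)$.

Consider the slots of order $v$ whose index is at most $(Q_n-n_*)/C_0$. They end by time $Q_n-n_*$, and they are active by \eqref{slow}. Since $Q_n2^{-v}\to\infty$, for $n$ large there are at least $Q_n2^{-v}/(4C_0)$ of them. In each one, the first $n$ times of the run form a window $(j,j+n]$ with $j+n_*<Q_n$. By \eqref{local}, \eqref{slow} and \eqref{run}, this window satisfies
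$$
Z_{j+n}-Z_j=n\widehat\beta_v+\Delta_{j+n}-\Delta_j=n\beta_m+o(n),
$$
uniformly over these slots. Hence
$$
A^t_{n,Q_n}(\lambda)\ge\frac{2^{-v}}{4C_0}\,e^{n\sca\lambda{\beta_m}-o(n)}=e^{n(\sca\lambda{\beta_m}-\rho_m)-o(n)}.
$$
If $J(\beta)<\liminf_{n\to\infty}n^{-1}\log Q_n$, then $(\beta,J(\beta))$ is a limit of such pairs $(\beta_m,\rho_m)$. This proves \eqref{Lo}.
\end{proof}

\section{Proofs of Corollary~\ref{cor} and Theorem~\ref{thm3}(2)}\label{pf3}

Given $\alpha\in I_X$, fix $b\in(\inte\CC)\setminus\{\alpha\}$. For $x\in[0,1]$ and $\lambda\in\R^d$, put
\begin{equation}\label{family}
\Lambda^{(x)}(\lambda)=\sca\lambda\alpha+x\Big(\sqrt{1+\max(\sca\lambda{b-\alpha},0)^2}-1\Big).
\end{equation}
These functions are $\alpha$-admissible. Their gradients lie in the segment $[\alpha,b]\subset\CC$, so they satisfy \eqref{C} for every family $\KK$.

\begin{proof}[Proof of Corollary~\ref{cor}]
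By Theorem~\ref{thm2}, all the sets $E(X,\alpha,\LD(\Lambda^{(x)},\KK))$ have dimension $D(\alpha)$. Let $x\ne x'$, and let $\wt k\in\KK$ with $\kappa_-(\wt k)>0$. If $\lambda$ is a small positive multiple of $b-\alpha$, then (LD1) applies at $\lambda$ to both $\Lambda^{(x)}$ and $\Lambda^{(x')}$, and it prescribes different limits. So the two sets are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(2)]
Let $t\in E(X,\alpha,\LD(\Lambda,\KK_\infty))$ and $\lambda\in\DD$. Suppose that, for some real number $\gamma$,
\begin{equation}\label{stat}
\lim_{Q\to\infty}A^t_{n,Q}(\lambda)=e^{n\gamma}\qquad\text{for every }n\ge1.
\end{equation}
Then we can choose an increasing sequence $\wt k$ with $k(n)\ge e^{n^2}$ and $|\Lambda^t_{\tilde k,n}(\lambda)-n\gamma|\le1$ for all $n$. So (LD1) forces $\Lambda(\lambda)=\gamma$. We prove that \eqref{stat} holds, with the announced value of $\gamma$, on every branch of $E(X,\alpha)$.

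(a) Let $\alpha\in\partial I_X\cap\inte\CC$. The function $\wt P_X$ is finite, smooth and strictly convex, and $\wt P_X-\sca\cdot\alpha$ attains its minimum at a unique point $q$. The concave function $F(\cdot,0)$ is finite, hence continuous, on $\inte\CC$. Since $\alpha\in\partial I_X$, this gives $\wt P_X(q)-\sca q\alpha=F(\alpha,0)=0$.

For $q'\in\R^d$, let $\pi_{q'}$ be the probability measure with density $e^{\sca{q'}x-\wt P_X(q')}$ with respect to the first marginal of $\xi$. Fix $\lambda,q'\in\mathbb Q^d$, $\varepsilon\in\mathbb Q$ and integers $0\le i<n$. Put $f(x_1,\ldots,x_n)=e^{\sca\lambda{x_1+\cdots+x_n}}$, which is bounded on $\CC^n$, and
$$
G_h(u)=\sum_{l=0}^{h-1}\exp\sca\lambda{S_{i+(l+1)n}X(u)-S_{i+ln}X(u)}.
$$
By \eqref{m21},
$$
\E\sum_{u\in\TT_{i+hn}}e^{\sca{q'}{S_{i+hn}X(u)}+\varepsilon G_h(u)}=e^{(i+hn)\wt P_X(q')}\Big(\int e^{\varepsilon f}\,\mathrm d\pi_{q'}^{\otimes n}\Big)^h.
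$$
Almost surely, for all these countably many parameters and for $h$ large, the sum is at most $h^2$ times its expectation. This event does not depend on $\alpha$. On it, every $t\in E(X,\alpha)$ satisfies
$$
\limsup_{h\to\infty}\frac{\varepsilon G_h(t)}h\le n\big(\wt P_X(q')-\sca{q'}\alpha\big)+\log\int e^{\varepsilon f}\,\mathrm d\pi_{q'}^{\otimes n}.
$$
Let $q'\to q$, so that the first term on the right tends to $0$. Then divide by $|\varepsilon|$ and let $\varepsilon\to0$ from either side. We obtain
$$
\lim_{h\to\infty}\frac{G_h(t)}h=\int f\,\mathrm d\pi_q^{\otimes n}=e^{n(\wt P_X(q+\lambda)-\wt P_X(q))}.
$$
Averaging over $i$ gives \eqref{stat} with $\gamma=\wt P_X(q+\lambda)-\wt P_X(q)$. This identifies $\Lambda$ at the rational points of $\DD$, hence on $\DD$ by continuity.

(b) Let $\tau$ be a unit vector such that $\sca\tau{x-\alpha}\le0$ on $\CC$. For $t\in E(X,\alpha)$, the numbers $\sca\tau{X_{t_{|j}}-\alpha}$ are non-positive and tend to $0$ in the Ces\`aro sense. So, for each $n$,
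$$
\lim_{Q\to\infty}\frac1Q\sum_{j<Q}\big|\sca\tau{S_{j+n}X(t)-S_jX(t)-n\alpha}\big|=0.
$$
Since the increments are bounded, \eqref{stat} holds with $\gamma=\sca\lambda\alpha$ for every multiple $\lambda$ of $\tau$.

It remains to exhibit, at each $\alpha\in\partial I_X$, a function which satisfies \eqref{C} and is excluded. In case (a), the linear function $\Lambda^{(0)}$ of \eqref{family} is excluded, because $\wt P_X$ is strictly convex. In case (b), $\Lambda^{(1)}$ is excluded: $\sca\tau{b-\alpha}<0$, so $\Lambda^{(1)}(-\tau)>-\sca\tau\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB1} N. Attia and J. Barral, \emph{Hausdorff and packing spectra, large deviations, and free energy for branching random walks in $\R^d$}, Comm. Math. Phys. \textbf{331} (2014), 139--187.

\bibitem{AB2} N. Attia and J. Barral, \emph{Multifractal analysis and Erd\"os-R\'enyi laws of large numbers for branching random walks in $\R^d$}, arXiv:2210.01092 (2022).

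\bibitem{BL} J. Barral and P. Loiseau, \emph{Large deviations for the local fluctuations of random walks}, Stochastic Process. Appl. \textbf{121} (2011), 2272--2302; arXiv:1004.3713.

\bibitem{Ch} H. Chen, \emph{Hausdorff dimensions of sets related to Erd\"os-R\'enyi averages in beta expansions}, arXiv:1804.06608 (2018).

\bibitem{CDL} H. Chen, D. Ding and X. Long, \emph{The Hausdorff dimension of level sets described by Erd\"os-R\'enyi average}, J. Math. Anal. Appl. \textbf{458} (2018), 464--480.

\bibitem{Da} Y. Dayan, \emph{Diophantine approximations on random fractals}, arXiv:1807.05023 (2018).

\bibitem{ER} P. Erd\H os and A. R\'enyi, \emph{On a new law of large numbers}, J. Analyse Math. \textbf{23} (1970), 103--111.

\bibitem{FFW} A.-H. Fan, D.-J. Feng and J. Wu, \emph{Recurrence, dimension and entropy}, J. London Math. Soc. (2) \textbf{64} (2001), 229--244.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

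\bibitem{JK} K. Jacobs and M. Keane, \emph{0-1-sequences of Toeplitz type}, Z. Wahrsch. Verw. Gebiete \textbf{13} (1969), 123--131.

\bibitem{PD} A. G. Pakes and F. M. Dekking, \emph{On family trees and subtrees of simple branching processes}, J. Theoret. Probab. \textbf{4} (1991), 353--369.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
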